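\documentclass{article}

\usepackage[left=1in,right=1in,bottom=1in,top=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{A short proof of the mixing bounds for the involution walk on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A step of the involution walk on $S_n$ picks a uniform perfect matching and swaps each matched pair independently with probability $1-p$. Bernstein showed that for $\frac12\le p<1$ and $n$ large, the mixing time lies between $\log_{1/p}(n)$ and $\log_{2/(1+p)}(n)$. This paper gives a short proof of that theorem, with a smaller error term and a weaker condition on $n$ in the upper bound. Conditioning on the partner of one card compares the walk with the star transposition walk. One induction then bounds every eigenvalue, and the only character value needed is that of a transposition.
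\end{abstract}

\section{Introduction}

This paper gives a short analysis of a parallel form of the random transposition shuffle. Let $n$ be even. In one step of the involution walk, $n$ cards are split into pairs uniformly at random. Independently, each pair stays in place with probability $p$ and is swapped with probability $1-p$. Write $P^{*t}$ for the distribution after $t$ steps from the identity and $U$ for the uniform distribution on $S_n$.

The walk was introduced by Bernstein \cite{Bernstein}. Her main theorem is that, for $\frac12\le p<1$,
\begin{equation}\label{target}
\|P^{*t}-U\|_{TV}\le e^{-c/2}\qquad\text{at}\qquad t=\frac{\log(n)+c}{\log\left(\frac{2}{1+p}\right)},
\end{equation}
provided that
\begin{equation}\label{range}
\frac{10\log(n+2)}{\sqrt{(n+2)/2}-1}\le\log\left(\frac{2}{1+p}\right)\qquad\text{and}\qquad n-1>\sqrt{n/2}\,(1+\log(n)).
\end{equation}
She also showed that about $\log_{1/p}(n)$ steps are necessary. Theorem \ref{upper} below proves (\ref{target}) with $e^{-2c/3}$ in place of $e^{-c/2}$ for all even $n\ge 8000$, a range which contains (\ref{range}) and does not depend on $p$. Theorem \ref{lower} gives the lower bound of $\log_{1/p}(n)$.

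The proof of (\ref{target}) in \cite{Bernstein} follows the Fourier method of Diaconis and Shahshahani \cite{DS}, as does the proof here, and the work lies in bounding the eigenvalues. Bernstein derives a recursion for them from the Murnaghan--Nakayama rule and uses it to prove three monotonicity relations. She estimates the eigenvalues that remain through the character polynomial and Stirling's formula, and sums the estimates over four ranges. More recently, Teyssier \cite{Teyssier} proved her conjecture that for fixed $p\in(0,1)$ the walk has cutoff at $\log_{1/p}(n)$, and found the limit profile. That result is asymptotically sharper than (\ref{target}) and is not reproved here. It relies on the uniform character bounds of Olesker-Taylor, Teyssier and Th\'evenin \cite{OTT}, which in turn use the Naruse hook length formula and the Larsen--Shalev bounds.

The present argument keeps two ideas from Bernstein's recursion: induct by deleting one matched pair, and use $p\ge\frac12$ for positivity. What is new is the way the pair is deleted. Taking it to be card $n$ and its random partner gives an operator inequality involving the sum of the star transpositions $(j\,n)$. The eigenvalues of this sum in an irreducible representation correspond to the corners of the Young diagram \cite{Jucys,Murphy,FOW}. The involution walk acts there as a scalar, so the inequality can be tested at whichever corner is best, namely the lowest. This takes the place of the monotonicity relations, the character polynomial and the asymptotic estimates. Induction by conditioning on one particle is itself a familiar way to bound spectral gaps; see for example \cite{CCL}.

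Section \ref{background} lists the classical facts that are used. Section \ref{decay} bounds the eigenvalues. Section \ref{upperbound} deduces the upper bound on mixing, and Section \ref{lowerbound} proves the lower bound without representation theory.

\section{Background}\label{background}

The irreducible representations $V_\lambda$ of $S_n$ are indexed by the partitions $\lambda$ of $n$, drawn as Young diagrams with the longest row on top. Each is equipped with an invariant inner product. For self-adjoint operators, $A\preceq B$ means that $B-A$ is positive semidefinite. The dimension $d_\lambda$ of $V_\lambda$ is the number of standard tableaux of shape $\lambda$, and $\sum_\lambda d_\lambda^2=n!$ \cite{Sagan}.

As an element of the group algebra, one step of the walk is
\begin{equation}\label{step}
P_n=\mathbb{E}_M\prod_{\{a,b\}\in M}\bigl(p+(1-p)(a\,b)\bigr),
\end{equation}
where $M$ is a uniform perfect matching of $\{1,\dots,n\}$. This element is central, so it acts on $V_\lambda$ as a scalar $\psi_\lambda$. By convention $P_0=1$ and $\psi_\emptyset=1$.

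\begin{proposition}[Upper bound lemma \cite{DS,Diaconis}]\label{ubl}
For every integer $t\ge1$,
\[ 4\,\|P^{*t}-U\|_{TV}^2\le\sum_{\lambda\ne[n]}d_\lambda^2\,|\psi_\lambda|^{2t}. \]
\end{proposition}

As in \cite{DS}, the partitions are grouped by the number $i=n-\lambda_1$ of boxes below the first row. A standard tableau is determined by the set of entries in those boxes and their relative order. Hence $d_\lambda\le\binom ni d_{[\lambda_2,\lambda_3,\dots]}$, and
\begin{equation}\label{dim}
\sum_{\lambda:\,\lambda_1=n-i}d_\lambda^2\le\binom ni^2 i!\le\frac{n^{2i}}{i!}.
\end{equation}

The content of the box in row $r$ and column $s$ of a diagram is $s-r$.

\begin{proposition}[Branching rule and contents \cite{Sagan,Jucys,Murphy}]\label{branch}
The restriction of $V_\lambda$ to $S_{n-1}$ is $\bigoplus_\mu V_\mu$, where $\mu$ runs over the diagrams obtained by removing one box from $\lambda$. The element $X_n=\sum_{j<n}(j\,n)$ acts on the summand $V_\mu$ as multiplication by the content of the removed box.
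\end{proposition}

The second statement follows from the first and Frobenius's formula for the character of a transposition. By that formula the sum of all transpositions acts on $V_\lambda$ as the sum of the contents of $\lambda$, and $X_n$ is the difference of these class sums for $S_n$ and $S_{n-1}$.

\section{Decay of Eigenvalues}\label{decay}

In this section and the next, $\frac12\le p<1$ and $\theta=\frac{1+p}{2}$. The first result passes from $n$ cards to $n-2$.

\begin{proposition}\label{recursion}
Let $\lambda$ be a partition of an even number $n\ge2$, with $h$ rows. Then $0\le\psi_\lambda\le1$, and
\[ \psi_\lambda\le\left(p+(1-p)\frac{\lambda_h-h}{n-1}\right)\max_\rho\psi_\rho, \]
where $\rho$ runs over the partitions of $n-2$ contained in $\lambda$.
\end{proposition}

\begin{proof}
All operators act on $V_\lambda$. A transposition acts as a self-adjoint involution, so each factor in (\ref{step}) is self-adjoint with eigenvalues in $\{1,2p-1\}\subset[0,1]$. The factors from one matching commute, so their product lies between $0$ and $I$. Averaging gives $0\le\psi_\lambda\le1$.

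Conditioning on the partner $j$ of $n$ in the matching gives
\[ P_n=\frac1{n-1}\sum_{j<n}A_jQ_j,\qquad A_j=p+(1-p)(j\,n), \]
where $Q_j$ is the copy of $P_{n-2}$ on the points other than $j$ and $n$. Let $m=\max_\rho\psi_\rho$. The operator $Q_j$ is self-adjoint and conjugate to $P_{n-2}$, so by two applications of the branching rule its eigenvalues are the $\psi_\rho$. Thus $mI-Q_j$ and $A_j$ are both positive semidefinite. They commute, since they involve disjoint sets of points, and therefore $A_jQ_j\preceq mA_j$. Averaging over $j$,
\[ \psi_\lambda I\preceq m\left(pI+\frac{1-p}{n-1}X_n\right). \]
The last box of the last row of $\lambda$ is removable and has content $\lambda_h-h$. By Proposition \ref{branch}, $X_n$ has an eigenvector with this eigenvalue. Evaluating both sides on that vector completes the proof.
\end{proof}

The size of (\ref{dim}) indicates what is needed from this recursion. For small $i$, the eigenvalue should be at most about $\theta^i$. For $i$ of order $n$ the factor $1/i!$ helps, and $\theta^{2i/3}$ is enough. Accordingly, for $i\ge0$ let
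\[ f_n(i)=\max\left(i-\frac{2i^2}{3n},\ \frac{2i}{3}\right). \]
The first expression is the maximum for $i\le n/2$ and the second for $i\ge n/2$. In particular $f_n$ is increasing and $f_n(i)\le i$.

\begin{lemma}\label{eigen}
For every partition $\lambda$ of an even number $n\ge2$ with $\lambda_1=n-i$,
\[ \psi_\lambda\le\theta^{f_n(i)}. \]
\end{lemma}

\begin{proof}
The proof is by induction on $n$. Both sides equal $1$ when $i=0$, so suppose $\lambda$ has $h\ge2$ rows. Then $\gamma=\frac{\lambda_h-h}{n-1}$ is at most $\frac12$, and Bernoulli's inequality gives
\[ p+(1-p)\gamma=1-(2-2\gamma)(1-\theta)\le\theta^{2-2\gamma}. \]
If $i\le2$, then $\gamma\le0$, and Proposition \ref{recursion} gives $\psi_\lambda\le\theta^2\le\theta^{f_n(i)}$. This covers the base case $n=2$.

Now let $i\ge3$. Each $\rho$ in Proposition \ref{recursion} has at least $i-2$ boxes below its first row, so $\psi_\rho\le\theta^{f_{n-2}(i-2)}$ by induction. It therefore suffices to show that
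\[ f_n(i)-f_{n-2}(i-2)\le2-2\gamma. \]

\noindent Case 1: $i>n/2$. Here $\lambda$ has at least three rows, so $\gamma\le\frac13$ and
\[ f_n(i)-f_{n-2}(i-2)\le\frac{2i}{3}-\frac{2(i-2)}{3}=\frac43\le2-2\gamma. \]

\noindent Case 2: $i\le n/2$. Here $\gamma\le\frac{i-2}{n-2}\le\frac{i-1}{n}$, so
\[ f_n(i)-f_{n-2}(i-2)\le2-\frac23\left(\frac{i^2}{n}-\frac{(i-2)^2}{n-2}\right)\le2-\frac23\cdot\frac{i^2-(i-1)(i-2)}{n}=2-\frac{2(i-\frac23)}{n}\le2-2\gamma.\qedhere \]
\end{proof}

\section{Upper Bound on Mixing}\label{upperbound}

Since Lemma \ref{eigen} applies to every partition, the sum in the upper bound lemma can be estimated in one piece.

\begin{theorem}\label{upper}
Let $\frac12\le p<1$, let $n\ge8000$ be even, and let $c\ge0$. For every integer $t\ge\frac{\log(n)+c}{\log(2/(1+p))}$,
\[ \|P^{*t}-U\|_{TV}\le e^{-2c/3}. \]
\end{theorem}

\begin{proof}
The hypothesis on $t$ says that $\theta^t\le e^{-c}/n$. The eigenvalues are nonnegative and $f_n(i)\ge\frac23$ for $i\ge1$, so Proposition \ref{ubl}, (\ref{dim}) and Lemma \ref{eigen} give
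\[ 4\,\|P^{*t}-U\|_{TV}^2\le\sum_{i=1}^{n-1}\frac{n^{2i}}{i!}\left(\frac{e^{-c}}{n}\right)^{2f_n(i)}\le e^{-4c/3}\sum_{i=1}^{n-1}\frac{\left(n^{2x_i/3}\right)^i}{i!},\qquad x_i=\min\left(\frac{2i}{n},1\right). \]
By convexity of $x\mapsto n^{2x/3}$ on $[0,1]$, and since $n^{1/3}\ge20$,
\[ n^{2x_i/3}\le1+x_in^{2/3}\le1+\frac{2i}{n^{1/3}}\le1+\frac{i}{10}. \]
Finally, the inequalities $(1+y)^i\le2^{i-1}(1+y^i)$ for $y\ge0$ and $i^i\le e^i\,i!$ give
\[ \sum_{i\ge1}\frac{(1+i/10)^i}{i!}\le\frac12\sum_{i\ge1}\left(\frac{2^i}{i!}+\left(\frac e5\right)^i\right)=\frac12\left(e^2-1+\frac{e}{5-e}\right)<4.\qedhere \]
\end{proof}

Theorem \ref{upper} contains (\ref{target}) throughout the range (\ref{range}). Indeed, (\ref{target}) is trivial for $c<0$, and the first condition in (\ref{range}) fails for every even $n<8000$. Its right side is at most $\log(4/3)<0.3$, while its left side exceeds $10$ for $n=2,4$ and exceeds $10\log(8)/63>0.3$ for $6\le n<8000$.

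\section{Lower Bound on Mixing}\label{lowerbound}

As in \cite{DS} and \cite{Bernstein}, the obstruction to mixing is an excess of fixed points. Bernstein finds their mean and variance from characters. Here the cards that are never moved are counted directly, using the following inequality in the manner of the tail bounds for read-$k$ families \cite{GLSS}.

\begin{proposition}[Finner \cite{Finner}]\label{finner}
Let $g_1,\dots,g_n$ be nonnegative functions of finitely many independent random variables, each of which is an argument of at most two of the functions. Then $\mathbb{E}\prod_x g_x\le\prod_x\left(\mathbb{E}\,g_x^2\right)^{1/2}$.
\end{proposition}

This follows by integrating out the variables one at a time and applying the Cauchy--Schwarz inequality at each stage.

\begin{theorem}\label{lower}
Let $0<p<1$ and let $n$ be even. For every integer $t$ with $0\le t\le\frac{\log(n)-c}{\log(1/p)}$,
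\[ \|P^{*t}-U\|_{TV}\ge1-\exp\left(1-\tfrac29e^c\right). \]
\end{theorem}

\begin{proof}
Let $F(\sigma)$ be the number of fixed points of $\sigma$, and let $I_x$ be the indicator that card $x$ is not moved in any of the $t$ steps. Given the $t$ matchings, the coins that decide the swaps are independent, each coin affects two of the $I_x$, and $I_x=1$ with probability $p^t$. Since $F\ge\sum_xI_x$ and $np^t\ge e^c$, applying Proposition \ref{finner} conditionally with $g_x=3^{-I_x}$ gives
\[ \mathbb{E}_{P^{*t}}\,3^{-F}\le\left(1-\tfrac89p^t\right)^{n/2}\le\exp\left(-\tfrac49e^c\right). \]
Under the uniform distribution, $\mathbb{E}_U\,3^F=\sum_{k=0}^n2^k\,\mathbb{E}_U\binom Fk=\sum_{k=0}^n2^k/k!\le e^2$. Bounding a minimum by a geometric mean and applying Cauchy--Schwarz,
\[ 1-\|P^{*t}-U\|_{TV}=\sum_\sigma\min\left(P^{*t}(\sigma),U(\sigma)\right)\le\left(\mathbb{E}_{P^{*t}}\,3^{-F}\cdot\mathbb{E}_U\,3^{F}\right)^{1/2}\le\exp\left(1-\tfrac29e^c\right).\qedhere \]
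\end{proof}

For $p\ge\frac12$, the explicit lower bound printed in the 2016 arXiv version of \cite{Bernstein} is at most $1-(1+e^{2c})^{-1}$, so Theorem \ref{lower} implies it for $c\ge4$. That formula is not claimed here for smaller $c$, where it can fail because of a slip in its final simplification. For example, with $p=\frac12$, $c=0$ and $n=2^t+2\to\infty$ it tends to $\frac38$, while by \cite{Teyssier} the distance tends to that between Poisson laws of means $2$ and $1$, which is $2e^{-1}-3e^{-2}<\frac13$. The conclusion about the mixing time is unaffected: by Theorems \ref{upper} and \ref{lower}, for fixed $\frac12\le p<1$ it lies between $\log_{1/p}(n)-O(1)$ and $\log_{2/(1+p)}(n)+O(1)$.

\end{document}
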